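\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fF}{\mathfrak F}
\newcommand{\Eu}{\mathsf E}

\title[Symmetries and conservation laws of the eBLMP equation]{Optimal systems, and symmetries and conservation laws of all orders, for the $(2+1)$ extended Boiti--Leon--Manna--Pempinelli equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

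\begin{document}

\begin{abstract}
All local symmetries and all local conservation laws of the extended Boiti--Leon--Manna--Pempinelli (eBLMP) equation are determined, with no bound on their order and no polynomial ansatz. Every generalized symmetry is equivalent to a point symmetry. The conservation laws, in contrast, have unbounded order. Apart from one elementary family, they are generated by a single differential function that is constant in $x$ on every solution. It follows that every conserved density is a spatial divergence. We also find the full point symmetry group and classify the one- and two-dimensional subalgebras of the whole infinite-dimensional symmetry algebra. One of the resulting reductions turns any solution of the Korteweg--de Vries equation into eBLMP solutions containing an arbitrary function of time.
\end{abstract}
\maketitle

\section{Introduction}

Sophus Lie's theory of continuous groups replaces the search for transformations of a differential equation by a linear problem, the solution of the determining equations. Noether's work extended the theory to generators that depend on derivatives and connected it with conservation laws \cite{Olver,Ovs}. For nonlinear wave equations, including the shallow water models, symmetries lead to exact solutions, and conservation laws identify the quantities that the waves preserve.

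The usual computation has a limitation. It fixes the differential order of the unknown symmetry or multiplier in advance, so it says nothing about higher orders. A complete answer needs a separate argument for each equation. Such arguments are known for the Navier--Stokes equations \cite{GY} and, very recently, for the Euler equations \cite{Shev}.

Invariant solutions are organized by optimal systems of subalgebras \cite{Ovs,Olver,PWZ}. Here too completeness matters, since an optimal system for a part of the symmetry algebra can both miss reductions and repeat them.

\subsection{Earlier research on the eBLMP equation}
The eBLMP equation extends the equation of Boiti, Leon, Manna and Pempinelli \cite{BLMP}. It is the system
\begin{equation}\label{eq:orig}
\begin{split}
u_{ty}-au_{xy}-bu_{yy}+u_{xxxy}+c(u_{yyyy}-6vu_{yy})-3(u_yu_{xx}+u_xu_{xy})&=0,\\
u_{yy}-v_x&=0,
\end{split}
\end{equation}
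with real constants $a$, $b$ and $c\ne0$. Guo and Xia \cite{GX} found lump and lump-kink solutions, and Ren \cite{Ren} found soliton molecules. Li, Tan and Dai \cite{LTD} showed that the Painlev\'e test fails. Paliathanasis \cite{Pal} studied the point symmetries and obtained periodic solutions. For these four papers we rely on the account in \cite{BYJA}.

The work closest to ours is that of Bhardwaj, Yadav, Junaid-U-Rehman and Arora \cite{BYJA}. They computed the point symmetries, which contain three arbitrary functions of $t$. Taking these functions to be constant, they built a one-dimensional optimal system for a five-dimensional subalgebra $L_5$. They also found the conservation laws whose multipliers depend only on $(t,x,y,u,v)$.

Full symmetry groups are known for the Boiti--Leon--Pempinelli system \cite{MP} and for the Nizhnik models \cite{VBP2}. These results do not cover \eqref{eq:orig}, which has $6vu_{yy}$ where the symmetric Nizhnik system has $3(vu_y)_y$. The symmetries and conservation laws of all orders of a two-dimensional reduction of the dispersionless Nizhnik equation are described in \cite{VBP1}.

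\subsection{Motivation}
We ask what lies beyond $L_5$ and beyond multipliers of order zero. For all values of $a$, $b$ and $c\neq0$ the answers are as follows.
\begin{enumerate}
\item There is no higher symmetry of any order (Theorem \ref{thm:sym}).
\item The subalgebras of dimensions one and two of the whole symmetry algebra are those of Theorems \ref{thm:opt1} and \ref{thm:opt2}, up to the full point symmetry group (Theorem \ref{thm:group}).
\item There are nontrivial conservation laws of arbitrarily high order. Theorem \ref{thm:cl} lists all conservation laws and says exactly which ones are trivial.
\end{enumerate}
To our knowledge these statements are new. The point symmetry generators themselves are already in \cite{BYJA}.

We use several known ideas. The symbolic representation of differential polynomials is due to Gel'fand and Dikii \cite{GD}, and was applied to symmetries in \cite{SW,Wang}. The use of three-wave resonances as an obstruction is due to Zakharov and Schulman \cite{ZS}. Transport equations on the separate characteristic families are also used in \cite{Shev}. Section \ref{sec:group} follows the algebraic method of \cite{Hydon,MP}.

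\subsection{Framework}
Section \ref{sec:sym} solves the determining equations for symmetries of arbitrary order. Section \ref{sec:opt} builds the optimal systems. Sections \ref{sec:group} and \ref{sec:red} treat the symmetry group and the reductions. Section \ref{sec:mult} recalls the multiplier method, Section \ref{sec:cl} applies it, and Section \ref{sec:end} concludes.

\section{Symmetry analysis of the eBLMP equation}\label{sec:sym}

\subsection{Normal form and coordinates}
The substitution
\[
\tilde y=c^{-1/3}y,\qquad \tilde u=u+\frac{ax}3,\qquad \tilde v=c^{2/3}\Big(v+\frac b{6c}\Big)
\]
reduces \eqref{eq:orig} to the case $a=b=0$, $c=1$, which we assume from now on. Let $D_t,D_x,D_y$ be the total derivatives, also written as subscripts, and put
\[
p=u_y,\qquad N=v^2+u_xp,\qquad K=D_t+D_x^3+D_y^3 .
\]
After $6v$ times the second equation is added to the first, the system reads
\begin{equation}\label{eq:sys}
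E_1:=Kp-3D_xN=0,\qquad E_2:=p_y-v_x=0 .
\end{equation}
The function
\begin{equation}\label{eq:I}
I=Kv-3D_yN\qquad\text{satisfies}\qquad D_xI=D_yE_1-KE_2
\end{equation}
identically. Thus $I$ is independent of $x$ on every solution.

As coordinates on the infinite prolongation of \eqref{eq:sys} we take $t,x,y$ and
\begin{equation}\label{eq:coord}
u_{li}=D_t^lD_x^iu,\quad p_{ij}=D_x^iD_y^jp,\quad v_j=D_y^jv,\quad I_{lj}=D_t^lD_y^jI\qquad(l,i,j\ge0).
\end{equation}
To justify this, solve $E_2=0$ by $u=w_x$, $v=w_{yy}$. The derivatives of $u$ and $v$ become the $\partial_t^l\partial_x^i\partial_y^jw$ with $i\ge1$ or $j\ge2$. The single equation $E_1=0$ and its consequences express those with $l,i,j\ge1$ through derivatives with smaller $l$, and leave $u_{li}$, $p_{ij}$ and $D_t^lD_y^jv$ free. Replacing $D_t^{l+1}D_y^jv$ by $I_{lj}$ is a triangular polynomial change of coordinates. The total derivatives are determined by
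\begin{equation}\label{eq:rules}
\begin{gathered}
D_yu=p,\qquad D_xv=p_{01},\qquad D_xI=0,\\
D_tp=-p_{30}-p_{03}+3D_xN,\qquad D_tv=I-p_{21}-v_3+3D_yN .
\end{gathered}
\end{equation}

We work either on the whole coordinate space or on a small box around an arbitrary point, that is, a product of intervals of which all but finitely many are $\R$. The letter $z$ stands for any of $u_{li},p_{ij},v_j$. We use four algebras:
\begin{itemize}
\item $\cA$, the smooth functions of finitely many coordinates;
\item $\cB\subset\cA$, the functions of $t,x,y$ and the $I_{lj}$ only;
\item $\cJ\subset\cB$, the functions of $t,y$ and the $I_{lj}$ only;
\item $\cF=\cB[z]$, the functions that are polynomial in the variables $z$.
\end{itemize}

\begin{lem}\label{lem:ker}
Let $f\in\cA$.
\begin{enumerate}
\item[(i)] If $D_xf\in\cB$, then $f\in\cB$. In particular, $\ker D_x=\cJ$.
\item[(ii)] If $D_yf=0$, then $f=f(t,x)$.
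\item[(iii)] If $D_yf\in\cF$, then $f\in\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The operator $D_x$ shifts the variables $z$ along the disjoint chains
\begin{equation}\label{eq:chains}
u_{l0}\to u_{l1}\to\cdots,\qquad p_{00}\to p_{10}\to\cdots,\qquad v_j\to p_{0,j+1}\to p_{1,j+1}\to\cdots .
\end{equation}
If $z$ is the last member of a chain on which $f$ depends, then $D_xf$ depends on the next member. This proves (i).

(ii) Put $q_{0j}=v_j$ and $q_{lj}=I_{l-1,j}$ for $l\ge1$. Induction on $l$, using \eqref{eq:rules}, gives
\begin{equation}\label{eq:Dyu}
D_yu_{li}=D_t^lp_{i0}=6p_{i1}\,q_{l-1,0}+\cdots\qquad(l\ge1),
\end{equation}
where the dots are a polynomial in the $p_{i'j}$, the $u_{l'i'}$ with $l'<l$, and the $q_{l'j}$ with $l'<l-1$. For $l\ge-1$ let $\cA_l$ consist of the functions independent of all $u_{l'i}$ with $l'>l$. The operator $D_y$ preserves $\cA_l$, and for $l\ge0$ it commutes there with $\partial/\partial u_{li}$.

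Let $f\in\cA_l$ with $l\ge1$, and $D_yf=0$. By \eqref{eq:Dyu}, the last-member argument applies to the chains $q_{l'0}\to q_{l'1}\to\cdots$ with $l'\ge l-1$. So $f$ does not depend on their members. Differentiating $D_yf=0$ with respect to $q_{l-1,0}$ now gives $\sum_ic_ip_{i1}=0$, where $c_i=\partial f/\partial u_{li}$. Since $D_yc_i=0$, we get $\sum_ic_ip_{ij}=0$ for all $j\ge1$. For large $j$ the $p_{ij}$ are not arguments of the $c_i$, so all $c_i$ vanish and $f\in\cA_{l-1}$. Hence $f\in\cA_0$. On $\cA_0$ the operator $D_y$ shifts the disjoint chains $u_{0i}\to p_{i0}\to p_{i1}\to\cdots$ and $q_{l0}\to q_{l1}\to\cdots$. Therefore $f=f(t,x)$.

(iii) Let $f\in\cA_l$; we use induction on $l$. For $l=-1$ we have
\[
\frac{\partial f}{\partial p_{ij}}=\frac{\partial (D_yf)}{\partial p_{i,j+1}}-D_y\frac{\partial f}{\partial p_{i,j+1}},
\]
and likewise for $v_j$. By descending induction on $j$, every $\partial f/\partial z$ lies in $\cF$. Hence so does $f$.

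For $l\ge0$, the derivatives of $f$ of sufficiently high order in $u_{l0},u_{l1},\dots$ lie in $\ker D_y$. By (ii), $f$ is a polynomial $\sum_\nu f_\nu\prod_iu_{li}^{\nu_i}$ with $f_\nu\in\cA_{l-1}$. The coefficients of $D_yf$ are
\[
D_yf_\nu+\sum_i(\nu_i+1)f_{\nu+e_i}\,D_yu_{li}\in\cF ,
\]
where $e_i$ is the $i$th unit multi-index. Descending induction on $|\nu|$, together with the hypothesis for $l-1$, gives $f_\nu\in\cF$.
\end{proof}

The chains \eqref{eq:chains} also show that $\cA$ is a free jet algebra in the variable $x$. The one-dimensional Euler operator of each chain therefore annihilates $D_x\cA$. We call these the \emph{$x$-Euler operators}.

\subsection{Determining equations}
A generalized symmetry, taken modulo those that vanish on solutions, is a pair $(\varphi,\psi)\in\cA^2$ that solves the linearized system
\begin{align}
D_yK\varphi&=3D_x(2v\psi+u_xD_y\varphi+pD_x\varphi),\label{eq:S1}\\
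D_y^2\varphi&=D_x\psi .\label{eq:S2}
\end{align}
We first show that every solution is polynomial in the variables $z$.

Attach to these variables the symbols
\[
\hat u_{li}=\tau^l\xi^{i+1},\qquad \hat p_{ij}=\xi^{i+1}\eta^{j+1},\qquad \hat v_j=\eta^{j+2}.
\]
Put $\Omega=\xi^3+\eta^3$ and $P=\eta(\tau+\Omega)$. The variety $\cV=\{P=0\}\subset\mathbb C^3$ has the components
\[
\cV_0=\{\eta=0\},\qquad \cV_1=\{\tau=-\Omega\},
\]
and we use $(\xi,\eta)$ as coordinates on $\cV_1$. Every nonzero multiple of $P$ contains a monomial divisible by $\tau\eta$. Hence the symbols $\hat z$ are linearly independent as functions on $\cV$.

Give $\tau,\xi,\eta$ the weights $3,1,1$, and give $z$ the weight of $\hat z$. By \eqref{eq:rules}, each of $D_tz$, $D_xz$, $D_yz$ is a polynomial in the variables \eqref{eq:coord}. Its part that is linear in the $z$ with constant coefficients has the symbol $\tau\hat z$, $\xi\hat z$, $\eta\hat z$ on $\cV$, respectively. These polynomials are homogeneous if $I_{lj}$ is counted with weight $3l+j+5$. They do not contain $u$ itself, so every variable in them has weight at least $2$. In what follows, weights refer to the variables $z$ alone, and $\cB$ has weight zero.

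Put $df=\sum_z(\partial f/\partial z)\,dz$. Total derivatives act on forms $\omega=\sum_z\omega_z\,dz$ by the Leibniz rule and $D(dz)=d(Dz)$. They commute with $d$, because they preserve $\cB$.

Let $\cU$ be either $\{0\}$ or $\cF$, and read the coefficients $\omega_z$ modulo $\cU$. This is compatible with total derivatives and with multiplication by elements of $\cF$. The symbol of $\omega$ is the function $\hat\omega=\sum_z\omega_z\hat z$ on $\cV$, with coefficients in $\cA/\cU$. The \emph{order} of $\omega$ is the highest weight that occurs in $\hat\omega$, and the part of that weight is the \emph{leading symbol}. If $\omega$ has order at most $n$, then by the previous paragraph
\begin{equation}\label{eq:symb}
\begin{gathered}
\widehat{D_x\omega}=(\xi+D_x)\hat\omega+O(n-1),\qquad \widehat{D_y\omega}=(\eta+D_y)\hat\omega+O(n-1),\\
\widehat{D_t\omega}=\tau\hat\omega+O(n+1).
\end{gathered}
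\end{equation}
On the right, $D_x$ and $D_y$ act on the coefficients, and $O(m)$ denotes terms of weight at most $m$. Since $\xi$ vanishes identically on neither component of $\cV$, the operator $D_x$ raises the order by exactly one.

\begin{lem}\label{lem:tr}
Suppose that, modulo $\cU$, the form $\omega$ has order $n$ and leading symbol $r\neq0$, and that $D_yK\omega$ has order at most $n+2$. Then
\begin{equation}\label{eq:tr}
D_yr=0\ \text{ on }\cV_0,\qquad \xi^2D_xr+\eta^2D_yr=0\ \text{ on }\cV_1 .
\end{equation}
For $\cU=\cF$ no such form exists.
\end{lem}

\begin{proof}
By \eqref{eq:symb}, the symbol of $D_yK\omega$ is $P\hat\omega+(P_\xi D_x+P_\eta D_y)r+O(n+2)$. The first term vanishes on $\cV$. The pair $(P_\xi,P_\eta)$ equals $(0,\tau+\xi^3)$ on $\cV_0$ and $3\eta(\xi^2,\eta^2)$ on $\cV_1$. This gives \eqref{eq:tr}.

By Lemma \ref{lem:ker}(iii), $D_y$ is injective on $\cA/\cF$. So for $\cU=\cF$ we get $r=0$ on $\cV_0$. On $\cV_1$ write $r=\sum r_i\xi^i\eta^{n-i}$. For the least $i$ with $r_i\ne0$, \eqref{eq:tr} would give $D_yr_i=0$. Hence $r=0$ on $\cV_1$ as well, a contradiction.
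\end{proof}

Let $(\varphi,\psi)$ be a symmetry, and suppose that $d\varphi$ has order $n\ge1$ modulo $\cU$. By \eqref{eq:S2}, $d\psi$ has order at most $n+1$. Applying $d$ to \eqref{eq:S1} gives
\[
D_yK\,d\varphi=3D_x(2v\,d\psi+u_xD_yd\varphi+pD_xd\varphi)+3D_x(2\psi\,dv+\varphi_y\,du_x+\varphi_x\,dp).
\]
The right side has order at most $\max(n+2,3)=n+2$. Thus Lemma \ref{lem:tr} applies to $d\varphi$, for either choice of $\cU$. Taking $\cU=\cF$, we find that $d\varphi$ vanishes modulo $\cF$. By \eqref{eq:S2} so does $d\psi$. Therefore
\begin{equation}\label{eq:poly}
\varphi,\psi\in\cF .
\end{equation}

\subsection{Homogeneous solutions}
Setting all $I_{lj}=0$ in \eqref{eq:rules} gives commuting derivations $D_t^0,D_x^0,D_y^0$ of $\R[z]$, homogeneous of weights $3,1,1$. Extended $\cB$-linearly, they are the parts of highest weight of $D_t,D_x,D_y$ on $\cF$. We call an equation \emph{reduced} when each $D$ in it is replaced by $D^0$.

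For $f\in\R[z]$ let $f_m$ be its part of degree $m$. The symbol of a monomial $z_1\cdots z_m$ is the function
\[
\sum_{\pi\in S_m}\hat z_1(k_{\pi(1)})\cdots\hat z_m(k_{\pi(m)}),\qquad k_i=(\tau_i,\xi_i,\eta_i)\in\cV .
\]
The symbol $\hat f_m$ determines $f_m$. The symbol of a product is obtained by multiplying the symbols of the factors and summing over all distributions of the arguments. The derivations $D_t^0,D_x^0,D_y^0$ do not lower the degree, and their degree-preserving parts multiply symbols by $\sum\tau_i$, $\sum\xi_i$, $\sum\eta_i$. For $k=(\xi,\eta)$ and $\kappa=(\alpha,\beta)$ in $\cV_1$ we have
\[
\hat N(k,\kappa)=2\eta^2\beta^2+\xi\alpha(\xi\beta+\alpha\eta).
\]

Three facts will be used for both symmetries and multipliers.

\smallskip\noindent
\textbf{(F1)} \emph{For $m\ge2$, the only component of $\cV^m$ on which $P(k_1+\dots+k_m)$ vanishes identically is $\cV_0^m$.}

On any other component $\sum\eta_i\not\equiv0$. The second factor of $P$ contains a free variable $\tau_i$ if some $k_i$ ranges over $\cV_0$. On $\cV_1^m$ it equals $\Omega(\sum k_i)-\sum\Omega(k_i)\not\equiv0$.

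\smallskip\noindent
\textbf{(F2)} \emph{For $k,\kappa\in\cV_1$, the sum $k+\kappa$ lies in $\cV_1$ if and only if}
\[
\gamma:=\xi\alpha(\xi+\alpha)+\eta\beta(\eta+\beta)=0 .
\]
\emph{The polynomial $\gamma$ is irreducible.}

Indeed, $\gamma$ is a primitive quadratic in $\xi$. Its discriminant $\alpha^4-4\alpha\eta\beta(\eta+\beta)$ is divisible by $\alpha$ exactly once, so it is not a square. One zero of $\gamma$ is
\begin{equation}\label{eq:pt}
k=(2,1),\quad \kappa=(-1,-2),\qquad\text{where}\quad k+\kappa=(1,-1),\quad \hat N(k,\kappa)=18 .
\end{equation}

\smallskip\noindent
\textbf{(F3)} \emph{For $f\in\R[z]$, the symbol of the quadratic part of $D_y^0K^0f$ equals $3\hat f_1(k+\kappa)\hat N(k,\kappa)$ on $\gamma=0$.}

We have $D_y^0K^0u=3D_x^0N$ and $D_y^0K^0v=3(D_y^0)^2N$. Hence $D_y^0K^0z=3\hat z(D^0)N$ for every $z$. The contribution $P(k+\kappa)\hat f_2$ of $f_2$ vanishes on $\gamma=0$.

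\begin{lem}\label{lem:hom}
Let $\varphi,\psi\in\R[z]$ be homogeneous of weights $n\ge1$ and $n+1$, and let them solve the reduced equations \eqref{eq:S1}, \eqref{eq:S2}. Then $(\varphi,\psi)$ is a linear combination of $(u_x,v_x)$ and $(u_y,v_y)$ if $n=2$, a multiple of $(u_t,D^0_tv)$ if $n=4$, and zero otherwise.
\end{lem}

\begin{proof}
\emph{Step 1: the linear part on $\cV_1$.} By \eqref{eq:S2}, $\eta^2\hat\varphi_1=\xi\hat\psi_1$. So on $\cV_1$ we have $\hat\varphi_1=\xi\theta$ and $\hat\psi_1=\eta^2\theta$, where $\theta(\xi,\eta)$ is a homogeneous polynomial of degree $n-1$. By (F3), the quadratic part of \eqref{eq:S1} gives
\[
(\xi+\alpha)\,\hat N(k,\kappa)\,\big[\theta(k+\kappa)-\theta(k)-\theta(\kappa)\big]=0\qquad\text{on }\gamma=0 .
\]
The first two factors are nonzero at the point \eqref{eq:pt}. So by (F2), $\gamma$ divides the bracket.

For $n=1$ this forces $\theta=0$. Suppose that $n\ge3$ and $\theta\ne0$. The terms linear in $\kappa$ show that $(\theta_\xi,\theta_\eta)$ is a multiple of $(\xi^2,\eta^2)$. With Euler's identity, this implies that $\theta^3/\Omega^{n-1}$ is constant. As $\Omega$ is squarefree, $\theta$ is a constant multiple of some power $\Omega^j$. At the zero $k=(1,0)$, $\kappa=(0,1)$ of $\gamma$ we get $2^j=2$, so $j=1$.

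Thus $\theta$ lies in the span of $\xi$, $\eta$ and $-\Omega$. These are the values of $\theta$ for the three solutions in the statement. After subtracting them, we may assume that $\hat\varphi_1=0$ on $\cV_1$.

\emph{Step 2: the remainder vanishes.} Suppose not, and let $m$ be the lowest degree that occurs in $\varphi$ or $\psi$. Then
\[
P\Big(\sum k_i\Big)\hat\varphi_m=0,\qquad \Big(\sum\eta_i\Big)^2\hat\varphi_m=\Big(\sum\xi_i\Big)\hat\psi_m .
\]
By (F1), or by Step 1 if $m=1$, the symbol $\hat\varphi_m$ vanishes on every component other than $\cV_0^m$. Hence $(\sum\eta_i)\hat\varphi_m=0$. So $\psi_m=0$, and $\chi=D_y^0\varphi$ has no terms of degree at most $m$.

Evaluate the part of degree $m+1$ of \eqref{eq:S1} at $k_1,\dots,k_m\in\cV_0$ and $\kappa=(\alpha,1)\in\cV_1$. Writing $\tau=\sum_{i\le m}\tau_i$ and $\xi=\sum_{i\le m}\xi_i$, we obtain
\[
\big[\tau+\xi^3+3\xi\alpha(\xi+\alpha)\big]\,\hat\chi_{m+1}=3\xi\alpha(\xi+\alpha)\,\hat\varphi_m(k_1,\dots,k_m).
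\]
If $\xi\ne0$ and $\tau+\xi^3\ne0$, choose $\alpha\in\mathbb C$ so that the bracket vanishes. Then $\xi\alpha(\xi+\alpha)\ne0$, so $\hat\varphi_m(k_1,\dots,k_m)=0$. Such points are dense in $\cV_0^m$. Hence $\varphi_m=\psi_m=0$, a contradiction.
\end{proof}

\subsection{The infinitesimals}
Let $(\varphi,\psi)$ be any symmetry. By \eqref{eq:poly} it has a finite \emph{height}, the least $n$ such that the terms of $\varphi$ and $\psi$ have weights at most $n$ and $n+1$. The parts of these weights solve the reduced equations for each fixed value of $t,x,y,I_{lj}$. By Lemma \ref{lem:hom}, $n\le4$.

If $n=4$, the highest part is $\sigma\cdot(u_t,D_t^0v)$ with $\sigma\in\cB$. Lemma \ref{lem:tr} with $\cU=\{0\}$ and $r=\sigma\tau\xi$ gives $\sigma_x=\sigma_y=0$, so $\sigma=\sigma(t)$. If $n<4$, put $\sigma=0$. The pair $(\varphi,\psi)-\sigma\cdot(u_t,v_t)$ has height at most $3$. It solves \eqref{eq:S2}, and it solves \eqref{eq:S1} up to the term $\sigma'p_t$ of weight $5$. For height $n\ge2$ this term does not affect the highest part of \eqref{eq:S1}, which has weight $n+4$. So Lemma \ref{lem:hom} applies again, and
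\[
\varphi=\sigma u_t+Au_x+Bu_y+Cu+\varphi^0,\qquad \psi=\sigma v_t+Av_x+Bv_y+\psi^1 .
\]
Here $A,B,C,\varphi^0\in\cB$, and the terms of $\psi^1\in\cF$ have weight at most $2$.

Equation \eqref{eq:S2} becomes
\begin{equation}\label{eq:low}
\begin{split}
D_x\psi^1={}&2A_yp_x+A_{yy}u_x+(2B_y+C-A_x)v_x-B_xv_y\\
&+(B_{yy}+2C_y)p+C_{yy}u+\varphi^0_{yy}.
\end{split}
\end{equation}
The left side does not contain $v_y$, so $B_x=0$. The terms of \eqref{eq:S1} that are linear in the $z$ and of weight $5$ give
\[
\sigma'\tau\xi\eta+(P_\xi D_x+P_\eta D_y)(A\xi^2+B\xi\eta)=0\qquad\text{on }\cV .
\]
On $\cV_0$ this says that $A_y=0$. On $\cV_1$ it then says that $A_x=B_y=s$, where $s=\sigma'/3$. Thus $A=sx+f(t)$ and $B=sy+g(t)$.

Substitution shows that $(fu_x+\frac13f'x,\ fv_x)$ and $(gu_y,\ gv_y+\frac16g')$ are symmetries. After subtracting them we may assume $f=g=0$. Applying the $x$-Euler operators of the chains of $p$ and $v$ to \eqref{eq:low} gives $C_y=C_x=0$. Hence $C=C(t)$, and by Lemma \ref{lem:ker}(i), $\psi^1=(s+C)v+\psi^0$ with $\psi^0\in\cB$. With $\varepsilon=C-s$, equation \eqref{eq:S1} now reads
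\[
s'(xp_x+yp_y+2p)+\varepsilon'p-3\varepsilon D_xN+D_yK\varphi^0=3D_x(2v\psi^0+u_x\varphi^0_y+p\varphi^0_x).
\]
The quadratic terms give $\varepsilon=0$. The coefficients of $u_{xx}$, $p_x$, $p$ and $p_y=v_x$ give
\[
\varphi^0_y=0,\qquad s'x=3\varphi^0_x,\qquad 2s'=3\varphi^0_{xx},\qquad s'y=6\psi^0 .
\]
Therefore $s'=0$, $\psi^0=0$ and $\varphi^0=h(t)$. Conversely, these conditions make both equations hold. The pairs obtained are, up to sign, the characteristics of the vector fields below. A point vector field is determined by its characteristic on solutions, because the first derivatives of $u$ and $v$ are unconstrained. We have proved the following theorem.

\begin{thm}\label{thm:sym}
Every generalized symmetry of the eBLMP system \eqref{eq:sys}, of any finite order, is equivalent to a Lie point symmetry. The symmetry algebra $\fg$ is spanned by
\begin{gather*}
T=\partial_t,\qquad S=3t\partial_t+x\partial_x+y\partial_y-u\partial_u-2v\partial_v,\\
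X(f)=f\partial_x-\tfrac13f'x\,\partial_u,\qquad Y(g)=g\partial_y-\tfrac16g'\partial_v,\qquad Z(h)=h\partial_u,
\end{gather*}
where $f,g,h$ are arbitrary smooth functions of $t$.
\end{thm}

The algebra $L_5$ of \cite{BYJA} is $\langle S,T,X(1),Y(1),Z(1)\rangle$.

\section{Building the optimal systems of subalgebras}\label{sec:opt}

In this section and the next, functions of $t$ are smooth on all of $\R$. We write $W(f,g,h)=X(f)+Y(g)+Z(h)$, and $\fn$ for the space of these fields.

\subsection{Commutator table}
The entry in a given row and column is $[\text{row},\text{column}]$. The fields $Y(g)$ and $Z(h)$ commute with all of $\fn$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}\hline
 &T&S&X(f)&Y(g)&Z(h)\\\hline
T&0&3T&X(f')&Y(g')&Z(h')\\\hline
S&-3T&0&X(3tf'-f)&Y(3tg'-g)&Z(3th'+h)\\\hline
X(F)&-X(F')&X(F-3tF')&\frac13Z(F'f-Ff')&0&0\\\hline
\end{array}
\]

\subsection{Invariants}
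The derived algebras are $\fg'=\langle T\rangle+\fn$ and $\fg''=\fn$. The ideal $\fn$ is nilpotent, and its centre consists of the fields $Y(g)+Z(h)$. The dimensions of the intersections of a subalgebra with $\fg'$ and with $\fg''$ are invariant under all automorphisms of $\fg$.

\subsection{Adjoint table}
The flows of $\fg$, together with the symmetry $(t,x,y,u,v)\mapsto(-t,-x,-y,-u,v)$, generate the group $\cG$ of transformations
\begin{equation}\label{eq:G}
\begin{gathered}
\tilde t=\rho^3t+t_0,\qquad \tilde x=\rho(x+F_1),\qquad \tilde y=\rho(y+F_2),\\
\tilde u=\rho^{-1}\big(u-\tfrac13F_1'x+F_3\big),\qquad \tilde v=\rho^{-2}\big(v-\tfrac16F_2'\big),
\end{gathered}
\end{equation}
where $\rho\ne0$ and $F_i=F_i(t)$. The next table gives the images of $T$ and $S$ when only the indicated parameters differ from those of the identity. In it, $\bar F=3tF'-F$.
\[
\renewcommand{\arraystretch}{1.3}
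\begin{array}{|c|c|c|}\hline
 &T&S\\\hline
\rho,\ t_0&\rho^3T&S-3t_0T\\\hline
F_1&T+X(F_1')+\frac13Z(F_1F_1'')&S+X(\bar F_1)+\frac13Z(F_1\bar F_1')\\\hline
F_2&T+Y(F_2')&S+Y(\bar F_2)\\\hline
F_3&T+Z(F_3')&S+Z(3tF_3'+F_3)\\\hline
\end{array}
\]
The transformation \eqref{eq:G} sends $W(f,g,h)$ to $W(\tilde f,\tilde g,\tilde h)$, where
\begin{equation}\label{eq:AdW}
(\tilde f,\tilde g,\tilde h)(\rho^3t+t_0)=\Big(\rho f,\ \rho g,\ \rho^{-1}\big(h+\tfrac13(f'F_1-fF_1')\big)\Big)(t).
\end{equation}

\subsection{Optimal system in one dimension}
Consider a nonzero element $c_1S+c_2T+W(f,g,h)$.

\textbf{Case 1:} $c_1\ne0$. Normalize $c_1=1$ and remove $c_2$ with $t_0$. Although they are singular at $t=0$, the operators $3t\,\frac{d}{dt}\mp1$ map $C^\infty(\R)$ onto itself. Indeed, $3tF'-F=f$ and $3tF'+F=h$ are solved, respectively, by
\[
F=-f(0)+\frac13\int_0^1s^{-4/3}\big(f(st)-f(0)\big)\,ds,\qquad F=\frac13\int_0^1s^{-2/3}h(st)\,ds .
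\]
So $F_1$, $F_2$ and $F_3$, used in this order, reduce the element to $S$.

\textbf{Case 2:} $c_1=0$, $c_2\ne0$. Normalize $c_2=1$. Three integrations give $F_1,F_2,F_3$ that reduce the element to $T$.

\textbf{Case 3:} $c_1=c_2=0$. The whole action of $\cG$ is \eqref{eq:AdW}. If $f$ has no zeros, then $F_1=3f\int hf^{-2}dt$ removes $h$.

The invariants above separate the three cases. This gives the following result.

\begin{thm}\label{thm:opt1}
Every one-dimensional subalgebra of $\fg$ is $\cG$-equivalent to a subalgebra of exactly one of the types
\[
\langle S\rangle,\qquad\langle T\rangle,\qquad\langle X(f)+Y(g)+Z(h)\rangle .
\]
Two subalgebras of the third type are equivalent if and only if their triples are related by \eqref{eq:AdW} up to a constant factor. If $f$ has no zeros, one can take $h=0$.
\end{thm}

The list in \cite{BYJA} consists of $\langle S\rangle$ and the constant combinations of $T,X(1),Y(1),Z(1)$. All of these combinations that involve $T$ fall into the single class $\langle T\rangle$. On the other hand, a subalgebra of the third type with nonconstant $f$ or $g$ is equivalent to no subalgebra of $L_5$.

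\subsection{Optimal system in two dimensions}
Let $\mathfrak s$ be a two-dimensional subalgebra.

\textbf{Case 1:} $\mathfrak s\cap\fn=0$. By Theorem \ref{thm:opt1} we may assume $\mathfrak s=\langle T,S+W(f,g,h)\rangle$. Closure under the bracket makes $f,g,h$ constant. Constant $F_i$ remove them and fix $T$.

\textbf{Case 2:} $\mathfrak s\cap\fn$ is spanned by $W=W(f,g,h)\neq0$. We may assume that the other generator is $S$ or $T$, and $W$ is an eigenvector of its adjoint action. Let $\nu$ be the eigenvalue.

For $S$ this means $3tf'=(\nu+1)f$, $3tg'=(\nu+1)g$ and $3th'=(\nu-1)h$. The smooth solutions are multiples of $t^n$ with $n$ a nonnegative integer. The numbers $(\nu\pm1)/3$ cannot both be integers, so either $h=0$ or $f=g=0$.

For $T$ it means $(f,g,h)=e^{\nu t}(c_1,c_2,c_3)$, and $\rho$ scales $\nu$ to $0$ or $1$. If $c_1\ne0$, then $c_3$ can be removed. For $\nu=1$ a constant $F_1$ does this. For $\nu=0$ take $F_1=3c_3t/c_1$. The term $X(F_1')$ that this adds to $T$ is cancelled by a multiple of the second generator, and the remaining terms are cancelled by $F_2$ and $F_3$. If $c_1=0\ne c_2$, then by \eqref{eq:AdW} the ratio $c_3/c_2$ can only be multiplied by $\rho^{-2}$, and $\nu=1$ forces $\rho=1$.

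\textbf{Case 3:} $\mathfrak s\subset\fn$. Then $\mathfrak s$ is nilpotent, hence abelian.

Applying \eqref{eq:AdW} to $\mathfrak s\cap\fn$ shows that the parameters left in Case 2 cannot be changed further. We arrive at the following list.

\begin{thm}\label{thm:opt2}
Every two-dimensional subalgebra of $\fg$ that is not contained in $\fn$ is $\cG$-equivalent to exactly one of
\begin{gather*}
\langle T,S\rangle,\qquad \langle S,X(t^n)+\varkappa Y(t^n)\rangle,\qquad \langle S,Y(t^n)\rangle,\qquad\langle S,Z(t^n)\rangle,\\
\langle T,X(e^{\nu t})+\varkappa Y(e^{\nu t})\rangle,\qquad \langle T,Z(e^{\nu t})\rangle,\\
\langle T,Y(e^t)+\varkappa Z(e^t)\rangle,\qquad\langle T,Y(1)+\epsilon Z(1)\rangle,
\end{gather*}
where $n=0,1,2,\dots$, $\varkappa\in\R$, $\nu\in\{0,1\}$ and $\epsilon\in\{0,\pm1\}$. Those contained in $\fn$ are the planes $\langle W(f_1,g_1,h_1),W(f_2,g_2,h_2)\rangle$ with $f_1f_2'=f_1'f_2$, on which $\cG$ acts by \eqref{eq:AdW}.
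\end{thm}

\section{The symmetry group of the eBLMP equation}\label{sec:group}

We now check that no further point symmetry shortens these lists. Let $\Phi$ be a diffeomorphism of the $(t,x,y,u,v)$-space that preserves \eqref{eq:sys}, with components $\tilde t,\dots,\tilde v$. Then $\Phi_*$ is an automorphism of $\fg$. The fields of $\fg''$ span the tangent spaces of the hyperplanes $t=\text{const}$, so $\tilde t$ depends on $t$ only. Since $\Phi_*T\in\fg'$, it is affine in $t$.

Composing $\Phi$ with elements of $\cG$, as in Section \ref{sec:opt}, we arrange first that $\tilde t=t$, and then that $\Phi_*T=T$ and $\Phi_*S=S$. The centralizer of $T$ in $\fn$ is $\langle\partial_x,\partial_y,\partial_u\rangle$. The eigenspaces of $\operatorname{ad}S$ on it are $\langle\partial_x,\partial_y\rangle$ and $\langle\partial_u\rangle$, and it meets the centre of $\fn$ in $\langle\partial_y,\partial_u\rangle$. All these spaces are preserved by $\Phi_*$. Hence
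\[
\tilde x=c_1x+a_1(v),\quad \tilde y=c_2y+c_3x+a_2(v),\quad \tilde u=c_4u+a_3(v),\quad \tilde v=a_4(v).
\]
The condition $\Phi_*S=S$ makes $a_1,a_2,a_3,a_4$ positively homogeneous of degrees $-\frac12,-\frac12,\frac12,1$. By smoothness, $a_1=a_2=a_3=0$ and $a_4=c_5v$.

The coefficient of $v_y$ in the transformed second equation of \eqref{eq:orig} gives $c_3=0$. The transformed first equation then reduces, on solutions, to
\[
(c_1^{-3}-1)p_{30}+(c_2^{-3}-1)p_{03}-6\Big(\frac{c_5}{c_2}-1\Big)vp_{01}-3\Big(\frac{c_4}{c_1^2}-1\Big)(u_xp)_x=0 .
\]
So $c_1=c_2=c_4=c_5=1$, and $\Phi$ is the identity.

\begin{thm}\label{thm:group}
The group of all globally defined point symmetries of \eqref{eq:sys}, continuous and discrete, is the group $\cG$ given by \eqref{eq:G}.
\end{thm}

\section{Symmetry reductions and solutions}\label{sec:red}

The reductions by $\langle S\rangle$ and $\langle T\rangle$ are considered in \cite{BYJA}. We treat $\langle W(f,g,h)\rangle$ on an interval where each of $f$ and $g$ is either nowhere zero or identically zero. When $f\neq0$ we take $h=0$. For $f=g=0$ there are no invariant solutions.

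\subsection{Case 1: exactly one of $f$, $g$ vanishes}
For $g=0$, substitution in \eqref{eq:sys} gives the invariant solutions
\[
u=\frac{Cy}f-\frac{f'x^2}{6f}+U(t),\qquad v=V(t,y),
\]
with a constant $C$ and arbitrary $U$, $V$. For $f=0$, with $m=h/g$, they are
\[
u=my+U(t,x),\qquad v=V(t)-\frac{g'y}{6g},\qquad\text{where }3mU_{xx}=m' .
\]

\subsection{Case 2: $fg\ne0$}
Invariant solutions have the form
\[
u=\frac gfU(t,r)-\frac{f'x^2}{6f},\qquad v=V(t,r)-\frac{g'y}{6g},\qquad r=\frac yg-\frac xf .
\]
Put $Q=U_r$, so that $p=Q/f$. The equation $E_2=0$ gives $V=-Q/g+V^0(t)$. The transformation with parameter $F_2$ fixes the subalgebra and adds $(g'F_2-gF_2')/(6g)$ to $V^0$, so we may take $V^0=0$. In $E_1$ the terms containing $f'$ and $g'$ cancel, and what remains is
\begin{equation}\label{eq:red}
Q_t+\Big(\frac1{g^3}-\frac1{f^3}\Big)\big(Q_{rrr}+6g\,QQ_r\big)=0 .
\end{equation}

For $g=1$ and $f=1/m(t)$, a change of time turns \eqref{eq:red} into the Korteweg--de Vries equation. Explicitly, suppose that $Q=U_r(\vartheta,r)$ solves $Q_\vartheta+Q_{rrr}+6QQ_r=0$. Then for every nowhere vanishing $m(t)$, the pair
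\begin{equation}\label{eq:kdv}
u=m\,U(\vartheta,y-mx)+\frac{m'x^2}{6m},\qquad v=-Q(\vartheta,y-mx),\qquad \vartheta=\int(1-m^3)\,dt,
\end{equation}
solves \eqref{eq:sys}. For example, $U=2\tanh(r-4\vartheta)$ gives a line soliton in $v$ whose crest has the freely prescribed slope $m(t)$. The group $\cG$ preserves slopes, so for nonconstant $m$ this solution is not the image of a travelling line soliton.

\section{Conservation laws: the multiplier approach}\label{sec:mult}

From here on all statements are local, and boxes may be shrunk.

\smallskip\noindent
\textbf{(1)} A \emph{conserved vector} is a triple $\fF=(\fF^t,\fF^x,\fF^y)$ of smooth functions of $t,x,y$ and finitely many derivatives of $u,v$, such that $\operatorname{Div}\fF=D_t\fF^t+D_x\fF^x+D_y\fF^y$ vanishes on solutions. It is \emph{trivial} if it is the sum of a vector that vanishes on solutions and a vector whose divergence is identically zero. Two conserved vectors are \emph{equivalent} if their difference is trivial.

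\smallskip\noindent
\textbf{(2)} A pair $(\lambda,\mu)$ is a \emph{multiplier} of $\fF$ if $\operatorname{Div}\tilde\fF=\lambda E_1+\mu E_2$ identically for some $\tilde\fF$ equivalent to $\fF$. For a system in Kovalevskaya form, every conserved vector has a multiplier, and the vector is trivial if and only if the multiplier vanishes on solutions (\cite{MA}; \cite[Section 4.3, Theorem 4.26]{Olver}).

This theorem applies here. In the independent variables $(\zeta,x,t)$ with $\zeta=x+y$, the normalized system \eqref{eq:orig} can be solved for $u_{\zeta\zeta\zeta\zeta}$ and $v_\zeta$, and \eqref{eq:sys} is an invertible linear combination of its equations. It also follows that $E_1$, $E_2$ and their total derivatives form part of a coordinate system on the jet space.

\smallskip\noindent
\textbf{(3)} Apply the Euler operators in $u$ and $v$ to $\lambda E_1+\mu E_2$ and restrict to solutions. This shows that every multiplier gives a solution $(\lambda,\mu)\in\cA^2$ of the adjoint system
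\begin{align}
D_yK\lambda-3D_x(pD_x\lambda)-3D_y(u_xD_x\lambda)+D_y^2\mu&=0,\label{eq:A1}\\
D_x\mu+6vD_x\lambda&=0.\label{eq:A2}
\end{align}

\smallskip\noindent
\textbf{(4)} The algebra $\cJ$ is the free jet algebra of one function $I(t,y)$. Its Euler operator is
\[
\Eu=\sum_{l,j}(-D_t)^l(-D_y)^j\frac{\partial}{\partial I_{lj}} .
\]
We use three standard facts about it \cite[Theorems 4.7, 4.24 and 5.92]{Olver}. The kernel of $\Eu$ is $D_t\cJ+D_y\cJ$. If $D_tA+D_yB=0$ in $\cJ$, then $A=-D_yG$ and $B=D_tG$ for some $G\in\cJ$. Finally, $G\in\cJ$ lies in the image of $\Eu$ if and only if its linearization $\ell_G=\sum(\partial G/\partial I_{lj})D_t^lD_y^j$ is formally self-adjoint.

\section{Conservation laws of the eBLMP system}\label{sec:cl}

\subsection{Solution of the adjoint system}
Let $(\lambda,\mu)$ solve \eqref{eq:A1}, \eqref{eq:A2}, and suppose that $d\lambda$ has order $n\ge1$ modulo $\cU$. The relation $D_xd\mu=-6vD_xd\lambda-6\lambda_x\,dv$ shows that $d\mu$ has order at most $n$. Applying $d$ to \eqref{eq:A1} then shows that $D_yK\,d\lambda$ has order at most $n+2$. So Lemma \ref{lem:tr} applies to $d\lambda$. Taking $\cU=\cF$ gives $\lambda\in\cF$, and the same relation then gives $\mu\in\cF$.

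On solutions we have $D_y^2(u_xp)=D_x(pv_x)+D_y(u_xv_x)$. Therefore
\begin{equation}\label{eq:near}
\text{for }(\lambda,\mu)=(v,-3v^2)\text{ the left sides of \eqref{eq:A1}, \eqref{eq:A2} are }D_yI\text{ and }0 .
\end{equation}
In particular, this pair solves the reduced adjoint system.

\begin{lem}\label{lem:cohom}
Let $\lambda,\mu\in\R[z]$ be homogeneous of weights $n\ge1$ and $n+2$, and let them solve the reduced equations \eqref{eq:A1}, \eqref{eq:A2}. Then $(\lambda,\mu)$ is a multiple of $(v,-3v^2)$.
\end{lem}

\begin{proof}
If $\lambda=0$, then $D^0_x\mu=0$ and $\mu=0$. Otherwise let $m$ be the lowest degree in $\lambda$. By \eqref{eq:A2}, $\mu$ has no terms of degree at most $m$, and
\begin{equation}\label{eq:mu}
\Big(\sum_{i=1}^{m+1}\xi_i\Big)\hat\mu_{m+1}=-6\sum_{i=1}^{m+1}\eta_i^2\Big(\sum_{j\ne i}\xi_j\Big)\hat\lambda_m\big((k_j)_{j\ne i}\big).
\end{equation}
Take $k_1,\dots,k_m\in\cV_0$ and $k_{m+1}=(-\xi_1-\dots-\xi_m,1)\in\cV_1$. This gives $\hat\lambda_m=0$ on $\cV_0^m$. Equation \eqref{eq:A1} gives $P(\sum k_i)\hat\lambda_m=0$. By (F1) we must have $m=1$.

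Let $R(\xi,\eta)\ne0$ be the restriction of $\hat\lambda_1$ to $\cV_1$. With $k_1=(\xi,\eta)$ and $k_2=(-\xi,1)$, formula \eqref{eq:mu} gives $R(\xi,\eta)=\eta^2R(-\xi,1)$. By homogeneity, $R=C\xi^j\eta^2$ for some $j\ge0$ and $C\ne0$.

Now evaluate the quadratic part of \eqref{eq:A1} at the point \eqref{eq:pt}. By (F3) and \eqref{eq:mu}, its four terms are
\[
54R(k+\kappa),\qquad -12R(k)+6R(\kappa),\qquad 6R(k)-12R(\kappa),\qquad -48R(k)+6R(\kappa).
\]
Their sum is $54\big(R(1,-1)-R(2,1)\big)=54C(1-2^j)$. So $j=0$ and $\lambda_1=Cv$. The first component of the solution $(\lambda,\mu)-C(v,-3v^2)$ has no linear part. By the first paragraph, this solution is zero.
\end{proof}

Return to a general solution $(\lambda,\mu)\in\cF^2$. Let $n$ be the least number such that the terms of $\lambda$ and $\mu$ have weights at most $n$ and $n+2$. Lemma \ref{lem:cohom}, applied to the parts of these weights, gives $n\le2$. Hence
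\[
\lambda=Cv+C_1u+\lambda^0,\qquad C,C_1,\lambda^0\in\cB .
\]
By \eqref{eq:A2}, $\lambda v_x=D_x(v\lambda+\mu/6)$. The $x$-Euler operators of the chains of $u$ and $v$ give $C_1=0$ and $C_x=\lambda^0_x=0$. Thus $\mu=-3Cv^2+\mu^0$, and $C,\lambda^0,\mu^0\in\cJ$.

If $C\neq0$, Lemma \ref{lem:tr} with $\cU=\{0\}$ and $r=C\eta^2$ gives $C_y=0$. So in any case $C=C(t)$. By \eqref{eq:near}, equation \eqref{eq:A1} becomes
\[
C'v_y+D_y\big(CI+K\lambda^0+D_y\mu^0\big)=0 .
\]
The second term lies in $\cJ$. Hence $C'=0$, and $CI+K\lambda^0+D_y\mu^0=f(t)$ for some function $f$. Applying $\Eu$ to this identity gives $C=0$. What remains is
\[
D_t\lambda+D_y\big(D_y^2\lambda+\mu-yf\big)=0\qquad\text{in }\cJ .
\]
By item (4) of Section \ref{sec:mult}, the solutions of the adjoint system are exactly
\begin{equation}\label{eq:cosym}
\lambda=-D_yG,\qquad \mu=KG+yf(t),\qquad G\in\cJ .
\end{equation}
This pair vanishes only if $G=G(t)$ and $G'+yf=0$, that is, only if $f=0$ and $G$ is constant.

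\subsection{The solutions that are multipliers}
The identity
\[
D_x(-fyv)+D_y\big(f\,(yu_y-u)\big)=yfE_2
\]
shows that $(0,yf)$ is a multiplier. Next, extend the elements of $\cJ$ to the whole jet space by the formula for $I$ in \eqref{eq:I}. For $H\in\cJ$ we then have $D_xH=\ell_H(D_yE_1-KE_2)$. Integration by parts shows that $(0,H,0)$ is a conserved vector whose multiplier is \eqref{eq:cosym} with $G=\Eu H$ and $f=0$.

Conversely, suppose that $(-D_yG,KG)$ agrees on solutions with a multiplier. We show that $G$ lies in the image of $\Eu$. Write $E=(E_1,E_2)^{\mathsf T}$ and $\mathcal C=(D_y,-K)$, so that $D_xI=\mathcal CE$. Let $\cI$ be the ideal of functions on the jet space that vanish on solutions. Let $\ell_E$ and $\ell_I$ be the linearizations of $E$ and $I$ with respect to $(u,v)$.

Up to a divergence, $G\,D_xI$ equals $(-D_yG)E_1+(KG)E_2$. By the assumption, it is therefore a divergence plus an element of $\cI^2$. Modulo $\cI^2$, the Euler operator in $(u,v)$ sends an element of $\cI^2$ to $\ell_E^*\mathcal ME$, for some matrix $\mathcal M$ of total differential operators. On the other hand, it sends $G\,D_xI$ to
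\[
\ell_I^*\big(\ell_G^*D_xI-D_xG\big)=\ell_I^*(\ell_G^*-\ell_G)\,\mathcal CE .
\]
Hence $\big[\ell_I^*(\ell_G^*-\ell_G)\mathcal C-\ell_E^*\mathcal M\big]E\in\cI^2$. The derivatives of $E$ are independent coordinates, so the operator in brackets vanishes on solutions. Taking adjoints, we get
\begin{equation}\label{eq:helm}
\mathcal C^*(\ell_G-\ell_G^*)\,\ell_I=\mathcal M^*\ell_E\qquad\text{on solutions}.
\end{equation}

Let $\delta$ be the differential with respect to all the coordinates \eqref{eq:coord}, including the $I_{lj}$. It commutes with total derivatives, so $\ell_E(\delta u,\delta v)=0$ and $\ell_I(\delta u,\delta v)=\delta I$. The first row of \eqref{eq:helm} therefore gives
\[
D_y(\ell_G-\ell_G^*)\,\delta I=0 .
\]
The forms $D_t^lD_y^j\delta I=\delta I_{lj}$ are independent, so the operator $D_y(\ell_G-\ell_G^*)$ is zero. Hence $\ell_G=\ell_G^*$, and $G=\Eu H$ for some $H\in\cJ$. Together with items (2) and (4) of Section \ref{sec:mult}, this proves the main theorem.

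\begin{thm}\label{thm:cl}
Let $I=v_t+v_{xxx}+v_{yyy}-3(v^2+u_xu_y)_y$. Every conserved vector of the eBLMP system \eqref{eq:sys}, of any finite order, is locally equivalent to
\begin{equation}\label{eq:cl}
\fF^t=0,\qquad \fF^x=H-f(t)\,yv,\qquad \fF^y=f(t)\,(yu_y-u),
\end{equation}
where $f$ is a smooth function of $t$, and $H$ is a smooth function of $t$, $y$ and finitely many of the $D_t^lD_y^jI$. Every vector \eqref{eq:cl} is conserved, and its multiplier is
\[
\lambda=-D_y\Eu H,\qquad \mu=(D_t+D_y^3)\Eu H+yf(t).
\]
It is trivial if and only if $f=0$ and $H=CI+D_tA+D_yB$ with $C\in\R$ and $A,B\in\cJ$.
\end{thm}

For the normalized equations in the form \eqref{eq:orig}, the multiplier is $(\lambda,\mu+6v\lambda)$. The families found in \cite{BYJA} correspond to the special case $H=G(t,y)\,I$ with arbitrary $f$.

\begin{cor}\label{cor}
{\rm(i)} No bound on the order of the multipliers captures all conservation laws of \eqref{eq:sys}.

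{\rm(ii)} On solutions, every conserved density of \eqref{eq:sys} locally has the form $D_xA+D_yB$ with $A,B\in\cA$.
\end{cor}

\begin{proof}
For $H=\frac12(D_y^nI)^2$ we have $\lambda=(-1)^{n+1}I_{0,2n+1}$. On solutions, the functions of a given order depend on a fixed finite set of the coordinates \eqref{eq:coord}. This proves (i). The vector \eqref{eq:cl} has zero density, and a vector with identically zero divergence is a total curl \cite[Theorem 4.24]{Olver}. This proves (ii).
\end{proof}

\section{Conclusions}\label{sec:end}

The local symmetries and local conservation laws of the eBLMP equation have been determined at every order. The symmetries are the point symmetries and nothing more. Their algebra is infinite-dimensional, and its subalgebras of dimensions one and two have been classified under the full point symmetry group. The subalgebras outside $L_5$ give the reduction \eqref{eq:red} and the solutions \eqref{eq:kdv}.

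The conservation laws form a much larger family than the one found in \cite{BYJA}, with an arbitrary function of any finite number of derivatives of $I$. Nevertheless, by Corollary \ref{cor}(ii), the integral of any conserved density over a small region is a boundary term. The equation therefore has no local energy or momentum of the usual kind.

Nonlocal symmetries and conservation laws are outside the scope of these theorems. Formula \eqref{eq:near} indicates where to look for them: the pair $(v,-3v^2-J)$ solves the adjoint system once a potential $J$ with $J_x=0$ and $J_y=I$ is adjoined.

\end{document}
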